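\documentclass{llncs}

\usepackage{amssymb,amsmath,stmaryrd}

\newcommand{\loli}{\multimap}
\newcommand{\oloni}{\multimap^{\circ}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\nden}[1]{\{\!|#1|\!\}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\letin}[3]{\mathit{let}\ #1=#2\ \mathit{in}\ #3}
\newcommand{\ite}[3]{\mathit{if}\ #1\ \mathit{then}\ #2\ \mathit{else}\ #3}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\bit}{\mathit{bit}}
\newcommand{\Bell}{\mathit{Bell}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\tree}{\mathit{tree}}
\newcommand{\up}{\mathit{up}}
\newcommand{\down}{\mathit{down}}
\newcommand{\src}{\mathit{src}}

\title{Undecidability and incompleteness of equational theories
for the quantum lambda calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

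\begin{document}
\maketitle

\begin{abstract}
We study equational reasoning in the quantum lambda calculus of
Selinger and Valiron. Contextual equivalence of linear programs is
decidable. One might expect it to be axiomatized by the
$\beta\eta$-laws, the true first-order equations, and finitely many
further axiom schemes. We show that every sound theory of this form is
incomplete, and also undecidable. This remains so for infinitely many
schemes, as long as their types contain a bounded number of arrows.
The proof turns a non-signalling box into two equivalent classical
programs, which are provably equal if the box is quantum, and are not
if its support contains no quantum box. In particular, some equations
between classical programs have quantum proofs but no classical ones.
By contrast, a single non-equational rule gives completeness. A gluing
construction transfers the negative results to linear categories for
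duplication.
\end{abstract}

\section{Introduction}

The semantics of higher-order quantum computation is by now well
developed. Selinger and Valiron \cite{SV08} gave an axiomatic
equivalence for a call-by-value linear lambda calculus, and proved it
sound and complete for \emph{linear categories for duplication}. They
proposed to regard such a category as a model of the quantum lambda
calculus when its Kleisli category contains the category $\Q$ of
superoperators \cite{Sel04}, and they asked for an example. Examples
were found in \cite{MSS13,CW16}. There are also models with recursion
\cite{PSV14}, including fully abstract ones \cite{CdV20,TA24}. At the
same time, complete equational theories have been obtained for
first-order quantum programs \cite{Sta15} and for circuits
\cite{CHMPV23,CDPV24}.

It is natural to try to put these two lines of work together. The
lambda calculus accounts for functions, and the first-order equations
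account for quantum operations. Their union, perhaps with a few
further axioms, ought to prove exactly the contextual equivalences
between programs. Categorically, a suitable list of coherence
conditions ought to turn the completeness theorem of \cite{SV08} into a
full abstraction theorem.

In this paper, we show that this fails already for the linear fragment
of the language, which has neither ``$!$'' nor recursion, and where
contextual equivalence is decidable \cite{SVlin}. Let $\approx$ be the
theory generated by the $\beta\eta$-laws and \emph{all} true
first-order equations. Define the \emph{width} of an axiom scheme to be
the number of arrows in its type. We prove the following.
\begin{itemize}
\item No set of valid schemes of bounded width makes $\approx$ complete
(Theorem~\ref{thm:incomplete}). In particular, no finite set does.
\item Every theory obtained by adding such a set, including $\approx$
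itself, is undecidable (Theorem~\ref{thm:undecidable}). It is
undecidable even on programs without qubits.
\item The quantum theory is not conservative over the classical
probabilistic one (Corollary~\ref{cor:classical}).
\end{itemize}
On the other hand, one cancellation rule makes $\approx$ complete
(Proposition~\ref{prop:cancel}). The first two results carry over to
the language with ``$!$'' and to its categorical models
(Corollary~\ref{cor:full}), provided that the added axioms are
equations between linear terms. We do not treat additional axioms that
mention ``$!$''.

The difficulty comes from tuples of closures, which may share a quantum
state. The axioms allow an operation to be moved from the preparation
of this state into one of the closures, and back. Such a move concerns
one closure at a time, and it never passes through negative
probabilities. As a result, two programs with the same behavior need
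not be connected by moves. We construct programs for which every
connecting path must pass through a perfect strategy for a given
nonlocal game. The strategy acts as a catalyst: it appears in the
course of the proof, but in neither of the two programs. Undecidability
then comes from a theorem of Slofstra \cite{Slo19}.

The main technical work is to show that further axioms cannot take the
place of the catalyst. An axiom can be used at any type and in any
higher-order context. We show that one use of it nevertheless leaves
some closure of a long tuple untouched, and that an invariant can be
read from that closure alone.

The closest earlier results that we know of are the following.
Cl\'ement, Delorme and Perdrix \cite{CDP24} used a non-standard
interpretation to show that unitary circuits need equations on
unboundedly many qubits. That obstruction is first-order, and it
disappears in the presence of ancillas and discarding \cite{CDPV24}.
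Ours persists when all first-order equations are given. Hefford and
Comfort \cite{HC22} compared equivalence by sliding with extensional
equivalence for combs. They showed that the two agree over compact
closed categories, but not over every monoidal category. We use the
presheaf category of Malherbe, Scott and Selinger \cite{MSS13} to
describe the possible moves.

The paper is organized as follows. We first present the language and
its equivalences, and describe provable equality for tuples of
closures. We then construct the programs associated with a box, and
derive incompleteness and undecidability. Finally, we return to linear
categories for duplication.

\section{The language}

\subsection{Types and terms}

A \emph{signature} is a finite list $H=(d_1,\ldots,d_m)$ of positive
integers. We write $\den{H}$ for the real vector space of
block-diagonal Hermitian matrices with these block sizes. The category
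$\Q$ has signatures as objects and \emph{superoperators}, i.e.,
completely positive trace non-increasing maps, as arrows. It is
symmetric monoidal with unit $I=(1)$, and has finite coproducts
$\oplus$ over which $\otimes$ distributes \cite{Sel04}. We identify a
finite set with the \emph{classical} signature $(1,\ldots,1)$ of the
same length. Thus $\bit=(1,1)$, while $\mathit{qbit}=(2)$.

It is convenient to take all signatures as base types. Types and terms
are given by
\[
\begin{array}{lcl}
A,B &::=& H \mid \top \mid A\otimes B \mid A\loli B,\\[1ex]
M,N,P &::=& x \mid \lambda x^A.M \mid MN \mid \pair{M,N}
  \mid \letin{\pair{x,y}}{M}{N} \mid {*} \mid {}\\
&& \letin{{*}}{M}{N} \mid f(M) \mid \ite{P}{M}{N}.
\end{array}
\]
A type is \emph{first-order} if it contains no arrow. Such a type $F$
determines a signature, which we also call $F$. The typing rules are
those of the multiplicative linear lambda calculus, together with
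\[
\frac{\Gamma\vdash M:F \quad f\in\Q(F,F')}{\Gamma\vdash f(M):F'}
\qquad
\frac{\Gamma\vdash P:\bit\quad \Delta\vdash M:A\quad\Delta\vdash N:A}
{\Gamma,\Delta\vdash\ite{P}{M}{N}:A}.
\]
The bits $0$ and $1$, biased coins, and states are terms of the form
$f({*})$. A term is \emph{first-order} if all its subterms have
first-order type, and \emph{classical} if all its base types are
classical. Decision problems refer to terms whose superoperators have
algebraic entries.

Every term has a denotation $\den{M}$ in finite-dimensional real vector
spaces. Here $\otimes$ is the tensor product, and $\den{A\loli B}$ is
the space of linear maps. A first-order term denotes a superoperator.

\subsection{Axiomatic equivalence}

We write $\approx$ for the least congruence on typed terms that
contains the equations of Table~\ref{tab:axioms}. A \emph{theory} is a
congruence containing $\approx$. Unlike in \cite{SV08}, the
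$\beta$-rule is not restricted to values. This is sound because every
variable is linear: if $M\approx N$, then $\den{M}=\den{N}$.

\begin{table}[t]
\[
\begin{array}{c}
\begin{array}{r@{\ \approx\ }l@{\qquad}r@{\ \approx\ }l}
(\lambda x.M)N & M[N/x] & \lambda x.Mx & M\\
\letin{\pair{x,y}}{\pair{M,N}}{P} & P[M/x,N/y] &
\letin{{*}}{{*}}{M} & M\\
\ite{1}{M}{N} & M & \ite{0}{M}{N} & N
\end{array}\\[4ex]
\begin{array}{r@{\ \approx\ }l}
\letin{\pair{x,y}}{N}{M[\pair{x,y}/z]} & M[N/z]\\
\letin{{*}}{N}{M[{*}/z]} & M[N/z]\\
\ite{N}{M[1/z]}{M[0/z]} & M[N/z]
\end{array}\\[4ex]
M\approx N\quad\mbox{if $M,N$ are first-order and $\den{M}=\den{N}$}
\end{array}
\]
\caption{Axioms}\label{tab:axioms}
\end{table}

As usual, types and terms modulo a theory form a symmetric monoidal
closed category, in which $A\otimes\bit$ is a coproduct of two copies
of $A$. For $r\in[0,1]$, let $M+_rN$ be the conditional that flips a
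coin and runs $M$ with probability $r$, and $N$ otherwise. By the
coproduct property and the first-order equations, these operations
satisfy the laws of convex combinations. Composition, tensor and
currying preserve them in each argument. We also write $cM$ for
$\letin{{*}}{c({*})}{M}$, where $c\in[0,1]=\Q(I,I)$.

\subsection{Evaluation}

The \emph{values} are the variables, ${*}$, the abstractions, and the
pairs of values. Let $E$ range over left-to-right call-by-value
evaluation contexts, whose hole is neither under a binder nor in a
branch of a conditional. For a term whose free variables have base
type, define $\tree(V)=V$ on values, and
\[
\begin{array}{rcl}
\tree(E[(\lambda x.M)V]) &=& \tree(E[M[V/x]]),\\
\tree(E[\letin{\pair{x,y}}{\pair{V,W}}{M}]) &=& \tree(E[M[V/x,W/y]]),\\
\tree(E[\letin{{*}}{{*}}{M}]) &=& \tree(E[M]),\\
\tree(E[f(V)]) &=& \letin{W}{f(V)}{\tree(E[W])},\\
\tree(E[\ite{x}{M}{N}]) &=& \ite{x}{\tree(E[M])}{\tree(E[N])}.
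\end{array}
\]
In the fourth line, $W$ is a nested tuple of fresh variables of base
type and occurrences of ${*}$. Matching against it is expressed by
nested $\mathit{let}$'s and substitution.

\begin{lemma}\label{lem:tree}
The definition terminates, and $M\approx\tree(M)$. If $M$ has
first-order type, it is therefore equivalent to a first-order term.
\end{lemma}

\begin{proof}
Exactly one clause applies to each term. Count the applications,
$\mathit{let}$'s, conditionals and occurrences of $f(-)$, including
only the larger branch of each conditional. By linearity, the count of
$M[V/x]$ is at most the sum of those of $M$ and $V$. So the count
decreases at each recursive call. The first three clauses are
$\beta$-steps, and the last two follow from the $\beta$- and
$\eta$-laws.\qed
\end{proof}

Let $P$ be closed. Each leaf $e$ of $\tree(P)$ carries a value $V_e$,
whose free variables $\Gamma_e$ have base type. The operations on the
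path to $e$ prepare a subnormalized state $\rho_e$ of $\Gamma_e$, and
\begin{equation}\label{eq:leaves}
\den{P}=\sum_e\den{V_e}(\rho_e).
\end{equation}
This is the usual operational semantics, presented in one piece. In
particular, if $P:\bit$, then $\den{P}$ is its output distribution.

\subsection{Contextual equivalence}

Two terms are \emph{contextually equivalent}, in symbols $M\simeq N$,
if they give the same output distribution in every closing context of
type $\bit$. The equivalence of the first two conditions below is due
to Selinger and Valiron \cite{SVlin}. The proof is the familiar one by
postselected teleportation, and it also gives the third condition.

\begin{proposition}\label{prop:cancel}
The following are equivalent:
\begin{enumerate}
\item $M\simeq N$;
\item $\den{M}=\den{N}$;
\item $2^{-m}M\approx 2^{-m}N$ for some $m$.
\end{enumerate}
Thus $\simeq$ is decidable, and it is the least theory closed under the
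rule ``from $\frac12M=\frac12N$, infer $M=N$''.
\end{proposition}

\begin{proof}
By abstracting free variables, we may assume that $M,N:A$ are closed.
Soundness gives $(3)\Rightarrow(2)$, and compositionality gives
$(2)\Rightarrow(1)$.

Call $A$ a \emph{scaled retract} of $B$ if there are arrows $e:A\to B$
and $d:B\to A$ in the syntactic category with
$d\circ e\approx2^{-m}\mathrm{id}$ for some $m$. This relation is
transitive and is preserved by $\otimes$ and $\loli$. Let $F,G$ be
first-order. Completely positive maps form a compact closed category
in which $F$ is self-dual. Scaling its unit and counit by a power of
$\frac12$ gives superoperators $\eta:I\to F\otimes F$ and
$\varepsilon:F\otimes F\to I$, whose snake composite is
$2^{-m}\mathrm{id}$. Put
\[
e(g)=\letin{\pair{u,v}}{\eta({*})}{\pair{u,gv}},\qquad
d\pair{u,w}=\lambda x.\letin{{*}}{\varepsilon\pair{x,u}}{w}.
\]
The snake equation is first-order, so $d(e(g))\approx2^{-m}g$. Hence
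$F\loli G$ is a scaled retract of $F\otimes G$. By induction, every type
$A$ is a scaled retract of a first-order type.

Choose $e,d$ accordingly, and suppose $M\simeq N$. Since measurements
separate states, $\den{e(M)}=\den{e(N)}$. Lemma~\ref{lem:tree} gives
$e(M)\approx e(N)$, and applying $d$ gives (3).\qed
\end{proof}

\subsection{Axiom schemes}

A \emph{scheme} is an equation $M_1=M_2:B$ between closed terms, in
which type variables may occur. Its \emph{instances} are obtained by
substituting arbitrary types for these variables. It is \emph{valid} if
all its instances are contextual equivalences. Its \emph{width} is the
number of occurrences of $\loli$ in $B$. An equation with free term
variables is equivalent to its $\lambda$-closure, so nothing is lost by
considering closed terms.

\begin{definition}\rm
The theory $\approx_k$ is the least one containing all instances of all
valid schemes of width at most $k$.
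\end{definition}

There is no bound here on the size of the terms, on the dimension of
the base types, or on the types that are substituted. Any finite set of
valid schemes generates a theory contained in some $\approx_k$.

\begin{lemma}\label{lem:valid}
The two sides of a valid scheme have the same denotation whenever
finite-dimensional vector spaces are assigned to its type variables.
\end{lemma}

\begin{proof}
Every such space is isomorphic to $\den{H}$ for a classical $H$. Apply
Proposition~\ref{prop:cancel} to the corresponding instance.\qed
\end{proof}

\section{Tuples of closures}

\subsection{Realizations}

A \emph{Bell type} is a type
$(X_1\loli\mathcal A_1)\otimes\cdots\otimes(X_r\loli\mathcal A_r)$,
where the $X_j$ and $\mathcal A_j$ are finite sets. We think of the
factors as \emph{parties}, each of which answers one question. The
denotation of a closed term of Bell type is the table of probabilities
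of answers given questions. We call it the \emph{behavior} of the term.

\begin{definition}\rm
A \emph{realization} $(\rho;f_1,\ldots,f_r)$ consists of a state
$\rho\in\Q(I,H_1\otimes\cdots\otimes H_r)$ and superoperators
$f_j:H_j\otimes X_j\to\mathcal A_j$. We identify it with the term
\[
\letin{\pair{h_1,\ldots,h_r}}{\rho({*})}
{\pair{\lambda x.f_1\pair{h_1,x},\ldots,\lambda x.f_r\pair{h_r,x}}}.
\]
For a superoperator $g:H_j\to H'_j$, a \emph{slide at party $j$} passes
in either direction between
\[
((\mathrm{id}\otimes g\otimes\mathrm{id})\rho;\ldots,f,\ldots)
\quad\mbox{and}\quad
(\rho;\ldots,f\circ(g\otimes\mathrm{id}),\ldots).
\]
\end{definition}

Slides are derivable from the $\beta\eta$-laws and the first-order
equations. Also, up to $\approx$, a realization is an affine function
of each $f_j$.

Every closed term $P$ of Bell type has an associated realization. At a
leaf $e$ of $\tree(P)$, the value is a tuple of abstractions $V_{e,j}$,
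with disjoint sets $\Gamma_{e,j}$ of free variables. By
Lemma~\ref{lem:tree}, $V_{e,j}\,x$ denotes a superoperator
$f_{e,j}:\Gamma_{e,j}\otimes X_j\to\mathcal A_j$. We take
$H_j=\bigoplus_e\Gamma_{e,j}$, and we let $f_j$ be the copairing of the
$f_{e,j}$. The state is $\bigoplus_e\rho_e$, supported on the summands
where all parties have the same $e$. By (\ref{eq:leaves}), this
realization has the same behavior as $P$.

\subsection{The presheaf model}

\begin{lemma}\label{lem:slides}
If $P\approx P'$ are closed terms of Bell type, then their realizations
are connected by a finite sequence of slides.
\end{lemma}

\begin{proof}
Let $\D$ be the category of presheaves on $\Q$ that send finite
coproducts to products. It is symmetric monoidal closed, and the Yoneda
embedding $Y:\Q\to\D$ is full, faithful, strong monoidal, and preserves
finite coproducts \cite{Day70,Day72,MSS13}. So the language can be
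interpreted in $\D$, soundly for $\approx$.

In general the tensor of such a category is the reflection of Day's
convolution, but here the reflection does nothing. Indeed, the
convolution of $F,G\in\D$ is the pointwise colimit of $Y(H\otimes K)$
over the product of the categories of elements of $F$ and $G$. These
have finite coproducts, so the colimit is sifted. Sifted colimits of
sets commute with finite products \cite{ARV11}, and so the convolution
already belongs to $\D$.

We have $(YX\loli Y\mathcal A)(H)=\Q(H\otimes X,\mathcal A)$. The set
of global elements of a Bell type is therefore
\[
\int^{H_1,\ldots,H_r}\Q(I,H_1\otimes\cdots\otimes H_r)\times
\prod_j\Q(H_j\otimes X_j,\mathcal A_j),
\]
which is the set of realizations modulo slides. Since
$P\approx\tree(P)$, the interpretation of $P$ is the state
$\bigoplus_e\rho_e$ followed by the copairing of the $V_e$. This
copairing factors through
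$\bigoplus_e\bigotimes_j\Gamma_{e,j}\to\bigotimes_jH_j$, so the
interpretation is the class of the realization of $P$.\qed
\end{proof}

\section{The programs associated with a box}

\subsection{The construction}

A \emph{box} is a family of probability distributions $p(a,b|x,y)$ on
$\mathcal A\times\mathcal B$, indexed by $(x,y)\in X\times Y$, where
all four sets are finite and non-empty. We require that the marginal
$p(a|x)$ not depend on $y$, and that $p(b|y)$ not depend on $x$. The
box is \emph{quantum} if it arises from local measurements on a
finite-dimensional bipartite state. We call it \emph{unwinnable} if no
quantum box vanishes wherever $p$ does.

Fix $k\geq0$ and a box $p$ with rational entries, and put $n=k+2$. A
\emph{mask} is a subset of $\{1,2\}$. We write $\omega=\{1,2\}$ for the
\emph{full} mask, and $\mathcal P=\{\emptyset,\{1\},\{2\}\}$ for the
set of \emph{proper} masks. A \emph{profile} is a tuple
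$\pi=(w,m_1,\ldots,m_n)\in\mathcal P^{n+1}$. Its sign $s(\pi)$ is $-1$
raised to the number of its empty masks.

We consider the Bell type $\Bell$ with the following $n+2$ parties.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
& questions & answers\\
Alice & $X$ & $\mathcal A\sqcup\{\bot_\pi\mid\pi\in\mathcal P^{n+1}\}$\\
Bob & $Y\times\{1,2\}$ & $\mathcal B\sqcup\{\#\}$\\
witness $j$, for $1\leq j\leq n$ & $\{1,2\}$ & $\mathcal P\sqcup\{\#\}$
\end{tabular}
\end{center}
A mask specifies the questions that a party declines by answering $\#$.
For $\pi=(w,m_1,\ldots,m_n)$ and $x\in X$, we define the following
classical programs of type $\Bell$.
\begin{itemize}
\item $U_{\pi,x}$ draws $a$ with probability $p(a|x)$. Alice answers
$a$ to $x$, and $\bot_\pi$ to every other question. On question
$(y,i)$, Bob answers $\#$ if $i\in w$, and otherwise draws $b$ with
probability $p(a,b|x,y)/p(a|x)$. (When $p(a|x)=0$, he uses $p(b|y)$.)
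On question $i$, witness $j$ answers $\#$ if $i\in m_j$, and $w$
otherwise.
\item In $U_\pi$, Alice always answers $\bot_\pi$. Bob answers $\#$ if
$i\in w$, and otherwise draws $b$ with probability $p(b|y)$. The
witnesses are as before.
\item In $Z$, Alice answers each $x$ by drawing $a$ with probability
$p(a|x)$. All other parties always answer $\#$.
\end{itemize}
Let $U$ be the formal sum of all the $U_{\pi,x}$ and all the $U_\pi$,
and put
\[
\begin{array}{lcl}
\mu&=&\displaystyle\sum_{s(\pi)=1}\sum_xU_{\pi,x}
 +(|X|-1)\sum_{s(\pi)=-1}U_\pi,\\[3ex]
\nu&=&\displaystyle Z+\sum_{s(\pi)=-1}\sum_xU_{\pi,x}
 +(|X|-1)\sum_{s(\pi)=1}U_\pi.
\end{array}
\]
We let $M_p$ and $N_p$ be the convex combinations obtained by
normalizing $\mu+U$ and $\nu+U$. They are classical terms with rational
coefficients, and they are computable from $p$ and $k$.

\begin{theorem}\label{thm:main}
For every $k$ and every rational box $p$:
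\begin{enumerate}
\item[\rm(a)] $M_p\simeq N_p$;
\item[\rm(b)] if $p$ is quantum, then $M_p\approx N_p$;
\item[\rm(c)] if $p$ is unwinnable, then $M_p\not\approx_kN_p$.
\end{enumerate}
\end{theorem}

The rest of this section is devoted to the proof.

\subsection{The programs are equivalent}

Consider the signed table
$\sum_x\den{U_{\pi,x}}-(|X|-1)\den{U_\pi}$. Its entries for the answer
$\bot_\pi$ vanish, because $p(b|y)$ does not depend on $x$. What
remains is the behavior in which Alice and Bob use $p$, Bob's answer is
replaced by $\#$ when $i\in w$, and the witnesses act as in $U_\pi$.

For a single party and a fixed question $i$, exactly one of the masks
$\{1\},\{2\}$ declines $i$. The mask $\omega$ declines it, and
$\emptyset$ does not. So on behaviors we have the identity
\begin{equation}\label{eq:masks}
\mbox{mask }\{1\}+\mbox{mask }\{2\}=
\mbox{mask }\emptyset+\mbox{mask }\omega.
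\end{equation}
Apply it to each witness, with $w$ fixed. The resulting witnesses have
full masks and no longer depend on $w$, so we can then apply it to Bob.
This gives
\begin{equation}\label{eq:linear}
\den{Z}=\sum_\pi s(\pi)\Big(\sum_x\den{U_{\pi,x}}-(|X|-1)\den{U_\pi}\Big).
\end{equation}
Hence $\mu$ and $\nu$ have the same denotation, and so the same total
weight. Part (a) follows from Proposition~\ref{prop:cancel}.

\subsection{Provability for quantum boxes}

The computation above uses subtraction. We now show that it can be
carried out without subtraction when $p$ is quantum.

We work in the cone over the closed terms of type $\Bell$ modulo
$\approx$. Its elements are $0$ and the pairs $r[P]$ with $r$ a
positive rational, and
\[
r[P]+r'[P']=(r+r')[P+_{r/(r+r')}P'].
\]
This is a commutative monoid on which the positive rationals act. We
write $P$ for $1[P]$. The goal is to prove $\mu+U=\nu+U$.

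Let $(\tau;\alpha,\beta)$ be a two-party realization of $p$ with
$\alpha$ and $\beta$ trace preserving. For a mask $w$, let $\beta^w$ be
the map that answers $\#$ to $(y,i)$ if $i\in w$, and otherwise runs
$\beta$ on $y$. Let $\alpha^{\pi,x}$ run $\alpha$ on question $x$ and
answer $\bot_\pi$ to the others. Let $\alpha^\pi$ always answer
$\bot_\pi$. In each case, an unused register is discarded. Finally, let
$\gamma^{w,m}$ be the witness that answers $\#$ if $i\in m$ and $w$
otherwise. For proper $w$ and arbitrary masks $\vec m$, define
\[
K(w,\vec m)=(\tau;\alpha,\beta^w,\gamma^{w,m_1},\ldots,\gamma^{w,m_n}).
\]

\begin{lemma}\label{lem:relations}
The following hold in the cone. In {\rm(\ref{eq:r2})}, one witness mask
is displayed, and the others are arbitrary but fixed.
\begin{align}
\textstyle\sum_xU_{\pi,x}&=K(\pi)+(|X|-1)U_\pi,\label{eq:r1}\\
K(w,\ldots\{1\}\ldots)+K(w,\ldots\{2\}\ldots)
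 &=K(w,\ldots\emptyset\ldots)+K(w,\ldots\omega\ldots),\label{eq:r2}\\
K(\{1\},\vec\omega)+K(\{2\},\vec\omega)
 &=K(\emptyset,\vec\omega)+Z.\label{eq:r3}
\end{align}
\end{lemma}

\begin{proof}
Replace $\alpha$ by $\alpha^{\pi,x}$ in $K(\pi)$. Alice now only ever
performs the measurement $\alpha(-,x)$, which we slide into the state.
The state becomes $\sum_ap(a|x)\,|a\rangle\langle a|\otimes\tau_a$,
where $\tau_a$ is Bob's conditional state (his marginal state if
$p(a|x)=0$). This is a shared classical value $a$, followed by the
preparation of $\tau_a$ on Bob's side. Sliding that preparation into
Bob's closure yields $U_{\pi,x}$.

Similarly, replacing $\alpha$ by $\alpha^\pi$ yields $U_\pi$: we slide
Alice's discarding into the state, and then the state into Bob's
closure. With the roles of Alice and Bob exchanged, the same two slides
show that
$(\tau;\alpha,\beta^\omega,\gamma^{w,\omega},\ldots,\gamma^{w,\omega})
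\approx Z$.

Realizations are affine in each party. So (\ref{eq:r1}) follows from
the equality of maps
$\sum_x\alpha^{\pi,x}=\alpha+(|X|-1)\alpha^\pi$. Equations
(\ref{eq:r2}) and (\ref{eq:r3}) follow from (\ref{eq:masks}), which
holds for the maps $\gamma^{w,m}$ and $\beta^w$.\qed
\end{proof}

Call an element $u$ of the cone \emph{bounded} if $u+u'=rU$ for some
$u'$ and some integer $r\geq1$. Sums and summands of bounded elements
are bounded. By (\ref{eq:r1}), $K(\pi)$ is bounded for every profile
$\pi$. By (\ref{eq:r2}) and induction on the number of full masks,
every $K(w,\vec m)$ is bounded. By (\ref{eq:r3}), so is $Z$.

Therefore the three relations hold in the monoid of bounded elements,
and in its Grothendieck group. In that group they give
\[
Z=\sum_\pi s(\pi)K(\pi)
 =\sum_\pi s(\pi)\Big(\sum_xU_{\pi,x}-(|X|-1)U_\pi\Big),
\]
that is, $\mu=\nu$. This means that $\mu+u=\nu+u$ in the cone for some
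bounded $u$. Hence $\mu+rU=\nu+rU$ for some $r$. We finish with a
standard argument for convex structures: using this equation $r$ times
gives $r\mu+rU=r\nu+rU$, and we divide by $r$. This proves part (b).

\subsection{An invariant for unwinnable boxes}

From now on, $p$ is unwinnable. We call a term or realization
\emph{admissible} if it has the same behavior as $M_p$.

In a realization of type $\Bell$, write $E_{a|x}$, $F_{b|y,i}$ and
$G^j_{c|i}$ for the effects with which Alice, Bob and witness $j$ give
their answers. Let $\Pi_j$ be the projection onto the vectors fixed by
both $G^j_{\#|1}$ and $G^j_{\#|2}$. It describes the event that witness
$j$ would decline both questions. No context can test this event, since
a closure is used only once. The next lemma is a monogamy argument,
showing that all witnesses agree on it.

\begin{lemma}\label{lem:agree}
In an admissible realization with state $\rho$, we have
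$\Pi_j\rho=\Pi_l\rho$ for all witnesses $j,l$.
\end{lemma}

\begin{proof}
The behavior is normalized, so $\tr\rho=1$. Let $\psi$ be a
purification of $\rho$. For each party and question, the sum of the
effects is at most $1$ and has expectation $1$. So
\begin{equation}\label{eq:total}
\mbox{the sum of the effects of any party on any question fixes }\psi.
\end{equation}
Effects of different parties commute, and a positive operator with
expectation zero annihilates $\psi$. By inspection of the programs
$U_{\pi,x}$ and $U_\pi$, we obtain
\begin{align}
E_{\bot_\pi|x}\,G^j_{\#|i}\,\psi&=0
 &&\mbox{if $\pi=(w,\vec m)$ and $i\notin m_j$},\label{eq:z1}\\
F_{\#|y,i'}\,G^j_{w|i}\,\psi&=0&&\mbox{if $i'\notin w$},\label{eq:z2}\\
E_{a|x}\,F_{b|y,i}\,\psi&=0&&\mbox{if $p(a,b|x,y)=0$}.\label{eq:z3}
\end{align}
For each profile $\pi$ there is some $i\notin m_j$, because $m_j$ is
proper. Multiply (\ref{eq:z1}) by $\Pi_j$ and use
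$\Pi_jG^j_{\#|i}=\Pi_j$. It follows that
$E_{\bot_\pi|x}\Pi_j\psi=0$ for all $\pi$ and $x$.

Let $l\neq j$, $w\in\mathcal P$ and $i\in\{1,2\}$, and put
$\varphi=G^l_{w|i}\Pi_j\psi$. Choose $i'\notin w$. The vector $\varphi$
is annihilated by every $E_{\bot_\pi|x}$. It is also annihilated by
every $F_{\#|y,i'}$, by (\ref{eq:z2}). Since $\varphi$ is obtained from
$\psi$ by acting on witnesses only, it satisfies (\ref{eq:z3}), and it
satisfies (\ref{eq:total}) for Alice and Bob.

Suppose $\varphi\neq0$, and normalize it. The families
$(E_{a|x})_{a\in\mathcal A}$ and $(F_{b|y,i'})_{b\in\mathcal B}$ have
sums that fix $\varphi$. We can complete them to measurements, by
adding the defect to one outcome, without changing their action on
$\varphi$. They then define a quantum box that vanishes wherever $p$
does, which is a contradiction.

Hence $G^l_{w|i}\Pi_j\psi=0$ for all $w$ and $i$. By (\ref{eq:total}),
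both $G^l_{\#|1}$ and $G^l_{\#|2}$ fix $\Pi_j\psi$, so
$\Pi_l\Pi_j\psi=\Pi_j\psi$. Symmetrically,
$\Pi_j\Pi_l\psi=\Pi_l\psi$. The two projections commute, and the result
follows.\qed
\end{proof}

For an admissible realization, define $\theta=\tr(\Pi_j\rho)$, which is
independent of $j$. For an admissible term $P$, let $\theta(P)$ be the
value on its realization. In terms of leaves,
\begin{equation}\label{eq:theta}
\theta(P)=\sum_e\theta_e,\qquad\theta_e=\tr(\Pi(V_{e,j})\rho_e),
\end{equation}
where $\Pi(V)$ is the projection determined by the witness closure $V$.
Applying Lemma~\ref{lem:agree} to each block shows that $\theta_e$ is
also independent of $j$.

In $U_{\pi,x}$ and $U_\pi$, no witness declines both questions, while
in $Z$ they all do. Thus
\begin{equation}\label{eq:separate}
\theta(M_p)=0\quad\mbox{and}\quad\theta(N_p)>0.
\end{equation}

\begin{lemma}\label{lem:base}
If $P$ is admissible and $P\approx P'$, then $\theta(P)=\theta(P')$.
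\end{lemma}

\begin{proof}
Slides preserve behavior, so by Lemma~\ref{lem:slides} it suffices to
consider one slide between admissible realizations. Since $n\geq2$,
there is a witness $j$ other than the party at which the slide occurs.
Its projection $\Pi_j$ is unchanged. Applying the superoperator $g$ to
another register can only decrease the marginal state of $j$ in the
L\"owner order. Both marginals have trace $1$, so they are equal.\qed
\end{proof}

\subsection{Invariance under axiom schemes}

\begin{lemma}\label{lem:scheme}
Let $M_1=M_2:B$ be a valid scheme of width at most $k$, let $\sigma$ be
a substitution of types for its type variables, and let $C[-]$ be a
context such that $C[M_1\sigma]$ is admissible. Then
$\theta(C[M_1\sigma])=\theta(C[M_2\sigma])$.
\end{lemma}

We mark the closures that the axiom hands to the context. We then give
an interpretation that retains the source code of unmarked closures,
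but still identifies the two sides of the axiom. There are too few
marks to reach every witness, and so $\theta$ can be recovered from
this interpretation.

\begin{proof}
\emph{Step 1: annotation.}
Extend the language with a second arrow $\oloni$. A type is
\emph{outer} if it is built from base types by $\top$, $\otimes$ and
$\oloni$. We form $A\oloni A'$ only when $A$ and $A'$ are outer. The
new arrow has two kinds of abstraction. A \emph{plain} abstraction
$\lambda^\circ x.M$ may only have free variables of outer type. A
\emph{marked} abstraction $\lambda^\bullet x.M$ is unrestricted.
Evaluation ignores the annotations. It preserves the restriction on
plain abstractions, because it only substitutes values whose free
variables have base type.

The \emph{weight} of a term is its number of marked abstractions,
counting only the heavier branch of each conditional. By linearity, the
weight of $M[V/x]$ is at most the sum of the weights of $M$ and $V$. So
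no leaf of $\tree(P)$ is heavier than $P$.

Write $A^\circ$ for the type $A$ with all arrows replaced by $\oloni$.
Write $(-)^*$ for the substitution that replaces each type variable $v$
by $(\sigma v)^\circ$, leaving the arrows of the scheme unchanged. For
each type $A$ of the scheme, we define coercions $\up_A$ from $A^*$ to
$(A\sigma)^\circ$, and $\down_A$ in the other direction. They are the
identity at base types, at $\top$ and at type variables. They act
componentwise at tensors, and
\[
\begin{array}{rcl}
\up_{A\loli A'}(M)&=&\lambda^\bullet x.\,\up_{A'}(M\,\down_A(x)),\\
\down_{A\loli A'}(M)&=&\lambda x.\,\down_{A'}(M\,\up_A(x)).
\end{array}
\]
Let $C^\circ$ be $C$ with all types made outer and all abstractions
made plain. For $i=1,2$, put
\[
P_i=C^\circ[(\lambda^\bullet u.\,\letin{{*}}{u}{\up_B(M_i^*)})\,{*}].
\]
Each arrow of $B$ contributes at most one mark, so $P_i$ has weight at
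most $k+1$. After erasing annotations, $P_i\approx C[M_i\sigma]$. Both
terms are admissible, since the scheme is valid. By
Lemma~\ref{lem:base}, it suffices to show $\theta(P_1)=\theta(P_2)$.

\smallskip\noindent
\emph{Step 2: an interpretation that retains source code.}
Consider the plain abstractions of weight zero, all of whose free
variables have base type, that occur as subterms of leaves of
$\tree(P_1)$ or $\tree(P_2)$. Up to renaming of variables, they form a
finite set $\mathcal V$. Write $\Gamma_V$ for the free variables of
$V$. We assign finite-dimensional spaces $\nden{A}$ to annotated types
by the same clauses as for $\den{A}$, together with
\[
\nden{A\oloni A'}=\mathrm{Hom}(\nden{A},\nden{A'})\ \oplus
\bigoplus_{V\in\mathcal V,\ V:A\oloni A'}\den{\Gamma_V}.
\]

For an outer type $A$, let $\mathrm{Syn}(A)$ be the direct sum of the
spaces $\den{\Gamma_V}$ over all values $V:A$ with free variables of
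base type, up to renaming. We write $(V,\xi)$ for the element $\xi$ of
the summand for $V$. Define a linear map
$\src:\nden{A}\to\mathrm{Syn}(A)$ by induction on $A$. At a base type
it sends $\xi$ to $(x,\xi)$, and at $\top$ it sends $1$ to $({*},1)$.
At a tensor it pairs the values and tensors their states. At an arrow
it is the projection onto the second component.

Terms are interpreted as usual, with the following provisions for
$\oloni$. Application uses only the first component of the function.
The first component of an abstraction is the usual curried map. The
second component is zero if the abstraction has positive weight.
Otherwise it is a plain abstraction $W$, with free variables
$y_1,\ldots,y_l$ of outer type. Its second component then applies
$\src$ to each $y_i$, followed by the linear map
\[
(V_1,\xi_1)\otimes\cdots\otimes(V_l,\xi_l)\ \longmapsto\
(W[V_1/y_1,\ldots,V_l/y_l],\ \xi_1\otimes\cdots\otimes\xi_l).
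\]
Here the right-hand side is read as $0$ if the substituted term is not
in $\mathcal V$.

Let $V$ be a value of outer type with free variables of base type. It
is immediate from the definitions that
\begin{equation}\label{eq:src}
\src(\nden{V}\xi)=
\begin{cases}
(V,\xi)&\mbox{if all maximal abstractions in $V$ are in $\mathcal V$},\\
0&\mbox{otherwise}.
\end{cases}
\end{equation}
We claim that
$\nden{M[V/y]}=\nden{M}\circ(\nden{V}\otimes\mathrm{id})$ for every
value $V$ with free variables of base type. In the induction on $M$,
the only new case is the second component of a plain abstraction $W$ in
which $y$ is free. Then $V$ has outer type. If $W$ has positive weight,
both sides vanish. Otherwise, in the first case of (\ref{eq:src}), the
two sides agree by definition. In the second case, the right-hand side
vanishes. So does the left-hand side: if an instance of $W[V/y]$
belonged to $\mathcal V$, then so would the maximal abstractions of
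$V$, which are subterms of it. This proves the claim.

It follows that the first three clauses defining $\tree$ preserve
$\nden{-}$. So do the last two, because an evaluation context is
interpreted linearly in its hole. Therefore, as in (\ref{eq:leaves}),
\begin{equation}\label{eq:nleaves}
\nden{P_i}=\sum_e\nden{V_e}(\rho_e),
\end{equation}
where $e$ ranges over the leaves of $\tree(P_i)$. Moreover, consider a
closure $V$ of one of the parties. Evaluating $V\,x$ shows that the
first component of $\nden{V}$ is the superoperator denoted by $V\,x$.

Next, $\nden{M_i^*}$ is the ordinary denotation of $M_i$, with each
type variable $v$ interpreted by $\nden{(\sigma v)^\circ}$. By
Lemma~\ref{lem:valid}, $\nden{M_1^*}=\nden{M_2^*}$. Every abstraction
of $P_i$ that encloses $M_i^*$ and belongs to the new arrow has
positive weight. Its interpretation thus depends only on the
interpretation of its body. Consequently
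\begin{equation}\label{eq:same}
\nden{P_1}=\nden{P_2}.
\end{equation}

\smallskip\noindent
\emph{Step 3: recovering the invariant.}
For a non-empty $J\subseteq\{1,\ldots,n\}$, we define a linear
functional $\Phi_J$ on $\nden{\Bell^\circ}$, as the tensor product of
one functional for each party.
\begin{itemize}
\item For the least witness in $J$, take the second component and send
$(V,\xi)$ to $\tr(\Pi(V)\xi)$.
\item For the other witnesses in $J$, take the second component and
send $(V,\xi)$ to $\tr\xi$.
\item For each remaining party, take the first component, apply it to a
fixed question, and sum over the answers.
\end{itemize}
At a leaf $e$, let $J_e$ be the set of witnesses $j$ such that
$V_{e,j}$ has weight zero. The leaf has weight at most $k+1<n$, so
$J_e$ is non-empty. If $j\in J_e$, then $V_{e,j}\in\mathcal V$. If
$j\notin J_e$, the second component of $\nden{V_{e,j}}$ is zero. For
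the parties outside $J$, the sum of the effects fixes $\rho_e$, by
(\ref{eq:total}). Hence (\ref{eq:nleaves}) and (\ref{eq:theta}) give
\[
\Phi_J\nden{P_i}=\sum_{e\,:\,J\subseteq J_e}\theta_e.
\]
Since every $J_e$ is non-empty, inclusion--exclusion yields
\[
\theta(P_i)=\sum_{J\neq\emptyset}(-1)^{|J|+1}\,\Phi_J\nden{P_i}.
\]
By (\ref{eq:same}), this does not depend on $i$.\qed
\end{proof}

We can now prove part (c) of Theorem~\ref{thm:main}. If
$M_p\approx_kN_p$, the two terms are joined by a finite chain. Each step
is either an $\approx$-equivalence or a replacement as in
Lemma~\ref{lem:scheme}. All the terms in the chain are admissible, and
$\theta$ is constant along it by Lemmas~\ref{lem:base}
and~\ref{lem:scheme}. This contradicts (\ref{eq:separate}).\qed

\section{Incompleteness and undecidability}

\begin{theorem}\label{thm:incomplete}
For every $k$, there are closed classical terms that are contextually
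equivalent but not related by $\approx_k$. In particular, no finite set
of schemes axiomatizes contextual equivalence over $\approx$.
\end{theorem}

\begin{proof}
Let $p$ be the Popescu--Rohrlich box \cite{PR94}: questions and answers
are bits, and $p(a,b|x,y)=\frac12$ when $a+b=xy$ modulo $2$. A box that
vanishes wherever $p$ does wins the CHSH game with certainty. By
Tsirelson's bound \cite{Tsi80}, no quantum box does so. Apply
Theorem~\ref{thm:main}(a) and (c).\qed
\end{proof}

For undecidability we use \emph{linear system games}. Given a system of
linear equations over $\mathbb Z_2$, Alice receives an equation and
must answer with an assignment to its variables that satisfies it. Bob
receives a variable and answers with a bit. If his variable occurs in
her equation, their answers must agree. A box is \emph{perfect} if it
always wins.

The \emph{solution group} of the system is generated by an involution
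$g_v$ for each variable $v$, and by a central involution $\zeta$. For
each equation with right-hand side $c$, the $g_v$ of that equation
commute and have product $\zeta^c$. We need two known results.
\begin{itemize}
\item The game has a perfect quantum box if and only if $\zeta$ is
non-trivial in some finite-dimensional unitary representation of the
solution group (\cite{CM14}; see also \cite[Section~3]{Slo19}).
\item It is undecidable whether a linear system game has a perfect
quantum box \cite{Slo19}.
\end{itemize}
The following lemma is a routine consequence of the first.

\begin{lemma}\label{lem:dyadic}
Suppose that each equation has at most $\ell$ variables. If the game
has a perfect quantum box, then it has one whose entries are integer
multiples of $2^{-\ell-1}$.
\end{lemma}

\begin{proof}
Finitely generated linear groups are residually finite \cite{Mal40}. So
the solution group has a finite quotient in which $\zeta\neq1$. Let it
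act on the $(-1)$-eigenspace of $\zeta$ in its regular representation.
The normalized trace $\chi$ of this action is $1$ at the identity, $-1$
at $\zeta$, and $0$ elsewhere.

Let the players share a maximally entangled state on two copies of this
space. Alice measures the commuting $g_u$ of her equation, and Bob
measures the transpose of $g_v$. This strategy is perfect, and its
probabilities are
\[
\chi\Big(\prod_u\frac{1+(-1)^{a_u}g_u}{2}\cdot\frac{1+(-1)^bg_v}{2}\Big).
\]
These are integer multiples of $2^{-\ell-1}$.\qed
\end{proof}

\begin{theorem}\label{thm:undecidable}
Every theory $\Th$ that is contained in some $\approx_k$ is
undecidable, even on closed classical terms with rational coefficients.
\end{theorem}

\begin{proof}
Fix such a $k$. Given a linear system game, list the finitely many
perfect boxes whose entries are integer multiples of $2^{-\ell-1}$.

If the game has a perfect quantum box, then some $p$ in the list is
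quantum, by Lemma~\ref{lem:dyadic}. Then $M_p$ and $N_p$ are equal in
$\Th$, by Theorem~\ref{thm:main}(b). If the game has no perfect quantum
box, then every $p$ in the list is unwinnable. Then no pair $M_p,N_p$
is equal in $\Th$, by Theorem~\ref{thm:main}(c). So a decision
procedure for $\Th$ would decide the existence of perfect quantum
boxes.\qed
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:base} shows that $M_p$ and $N_p$ have
different interpretations in the presheaf category $\D$ when $p$ is
unwinnable. So $\D$ is not fully abstract, and equality of
interpretations in $\D$ is undecidable.
\end{remark}

\begin{corollary}\label{cor:classical}
There are closed classical terms $M,N$ such that $M\approx N$, but no
derivation of this equation uses only classical terms.
\end{corollary}

\begin{proof}
The magic square game \cite{Mer90} is a linear system game with a
perfect quantum box and no perfect classical strategy. By
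Lemma~\ref{lem:dyadic}, it has a rational perfect quantum box $p$. Then
$M_p\approx N_p$.

Lemma~\ref{lem:slides} holds for classical derivations and classical
realizations, with $\Q$ replaced by its full subcategory of classical
signatures. For a classical realization all effects are diagonal, and
so the box extracted in the proof of Lemma~\ref{lem:agree} would be a
perfect classical strategy. Hence Lemmas~\ref{lem:agree}
and~\ref{lem:base} hold in the classical setting for this $p$, and
(\ref{eq:separate}) excludes a classical derivation.\qed
\end{proof}

\section{Linear categories for duplication}

It remains to see that duplicable types do not provide a detour around
these results. Recall from \cite{SV08} that a \emph{linear category for
duplication} is a symmetric monoidal category $\C$ with an idempotent,
strongly monoidal, linear exponential comonad $L$, a strong monad $T$,
and Kleisli exponentials. We call it a \emph{quantum model} if the
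Kleisli category $\C_T$ contains $\Q$ as a full monoidal subcategory,
and $A\otimes\bit$ is the coproduct of two copies of $A$ there. The
last condition interprets conditionals. A linear term has a
computational interpretation in any quantum model, where $f(M)$ is read
as the application of a constant.

The next theorem uses gluing along the global sections functor. This is
a standard construction, which was applied to linear type theories by
Hasegawa \cite{Has99}. Obtaining $L$ and $T$ from two monoidal
adjunctions follows \cite{Ben94,MSS13}.

\begin{theorem}\label{thm:glue}
Let $\Th$ be a theory contained in $\simeq$. There is a quantum model
in which two linear terms have the same computational interpretation if
and only if they are equal in $\Th$.
\end{theorem}

\begin{proof}
Let $\mathbf L$ be the syntactic category of $\Th$. It contains $\Q$ as
a full monoidal subcategory, by Lemma~\ref{lem:tree} and
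Proposition~\ref{prop:cancel}. Let $\mathbf E$ be the category of
presheaves on $\mathbf L$ that send each coproduct
$A\to A\otimes\bit\leftarrow A$ to a product. This family of coproducts
is closed under tensoring with objects. By Day's reflection theorem
\cite{Day72}, $\mathbf E$ is therefore cocomplete and symmetric
monoidal closed. The Yoneda embedding $\mathbf L\to\mathbf E$ is full,
faithful and strong monoidal, and it preserves $\loli$ and these
coproducts. So two terms have the same interpretation in $\mathbf E$
exactly when they are equal in $\Th$.

The objects of $\C$ are the triples $(S,A,e)$, where $S$ is a set, $A$
is an object of $\mathbf E$, and $e:S\to\mathbf E(I,A)$. An arrow to
$(S',A',e')$ is a pair of a function $g:S\to S'$ and an arrow
$f:A\to A'$, such that $f\circ e(s)=e'(g(s))$. The tensor is
$(S\times S',A\otimes A',e\otimes e')$, with unit $(1,I,\mathrm{id})$.
There are two adjunctions:
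\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\Delta\dashv\Lambda, & \Delta S=(S,\,S\cdot I,\,\mathrm{in}), &
 \Lambda(S,A,e)=S;\\
\Sigma\dashv R, & \Sigma(S,A,e)=A, &
 RA=(\mathbf E(I,A),\,A,\,\mathrm{id}).
\end{array}
\]
Here $S\cdot I$ is the coproduct of $S$ copies of $I$. The functors
$\Delta$, $\Lambda$ and $\Sigma$ are strong symmetric monoidal, where
sets carry the cartesian product.

It follows that $L=\Delta\Lambda$ is a linear exponential comonad
\cite{Ben94}. It is strongly monoidal, and it is idempotent because the
unit $\mathrm{id}\to\Lambda\Delta$ is the identity. The monad
$T=R\Sigma$ is monoidal, hence strong. It has Kleisli exponentials
$R(\Sigma X\loli\Sigma Y)$, since
\[
\C(W,R(\Sigma X\loli\Sigma Y))\cong
\mathbf E(\Sigma W\otimes\Sigma X,\Sigma Y)\cong\C(W\otimes X,TY).
\]
Finally, $\C_T(X,Y)\cong\mathbf E(\Sigma X,\Sigma Y)$. So $\Sigma$
induces a monoidal equivalence of $\C_T$ with $\mathbf E$, which takes
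Kleisli exponentials to internal homs.

Interpret $\bit$ as $\Delta2$, and every other base type $H$ as its
image in $\mathbf E$ with the empty set of points. A constant
$f:{!}(F\loli F')$ is interpreted by the global element naming $f$.
Then $\C$ is a quantum model. Under the equivalence, the computational
interpretation of a linear term is its interpretation in
$\mathbf E$.\qed
\end{proof}

\begin{corollary}\label{cor:full}
Let $\Th$ be a theory contained in some $\approx_k$. For linear terms
$M,N$, the following are equivalent:
\begin{enumerate}
\item $M$ and $N$ are equal in $\Th$;
\item $M=N$ holds in every quantum model that satisfies $\Th$;
\item $M=N$ is derivable in the calculus with ``$!$'' from the axioms
of {\rm\cite{SV08}} together with the equations of $\Th$.
\end{enumerate}
Hence the relations in {\rm(2)} and {\rm(3)} are undecidable, and they
are incomplete for contextual equivalence.
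\end{corollary}

\begin{proof}
Clearly (1) implies (3). By the soundness theorem of \cite{SV08} and
compositionality, (3) implies (2). By Theorem~\ref{thm:glue}, (2)
implies (1). Now apply Theorems~\ref{thm:incomplete}
and~\ref{thm:undecidable}. The terms $M_p$ and $N_p$ remain
indistinguishable by contexts that use ``$!$'', because they have the
same denotation in the adequate model of \cite{PSV14}.\qed
\end{proof}

\section{Conclusion}

We have shown that contextual equivalence in the linear quantum lambda
calculus cannot be axiomatized by equations of bounded width, even when
every first-order equation is available. Every such approximation is
undecidable, although contextual equivalence itself is decidable and
needs only one cancellation rule. The same holds for the classes of
linear categories for duplication that these equations define.

Two questions remain. Our additional axioms are equations between
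linear terms, and we do not know whether finitely many axioms that
mention ``$!$'' could be complete. Also, the type of $M_p$ grows with
the box $p$, and we do not know whether $\approx$ is undecidable at a
single fixed type.

\end{document}
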